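\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{\boldsymbol{\rho}}
\newcommand{\opmu}{\boldsymbol{\mu}}
\newcommand{\opgam}{\boldsymbol{\gamma}}
\newcommand{\opGam}{\boldsymbol{\Gamma}}
\newcommand{\opc}{\boldsymbol{c}}
\newcommand{\opp}{\boldsymbol{p}}
\newcommand{\Wh}{\mathrm{W}_{2,\hbar}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\intd}{\int_{\R^d}}
\newcommand{\intdd}{\int_{\R^{2d}}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
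\DeclareMathOperator{\Tr}{Tr}

\title[Quantum self-distances]{Quantum Optimal Transport Self-Distances and the Plancherel Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafleche [arXiv:2306.12944] proved that the ``self-distances'' of a density operator in the optimal transport pseudometrics of Golse, Mouhot and Paul are controlled by the Wigner--Yanase skew information. We give a short proof of this theorem, which reduces it to the Plancherel identity and the variance of a Gaussian. It uses no commutator, no approximation argument and no triangle inequality. It also removes the moment hypothesis and divides the bound on the squared distance from an operator to itself by two, which makes this bound sharp to first order in $\hbar$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The quantum versions of the quadratic Wasserstein distance defined by Golse, Mouhot and Paul~\cite{GMP} and by Golse and Paul~\cite{GP17} measure the errors made in mean-field and semiclassical limits. Because of the uncertainty principle they never vanish, and so one needs to know how far a state is from itself and from its Husimi transform. After first estimates in~\cite{GP21}, Lafleche~\cite[Theorem~1.1]{Laf} bounded both quantities using a single derivative of the Wigner transform of the square root of the state. This is the main theorem of~\cite{Laf}, on which the upper bounds by negative Sobolev norms in that paper rest. The purpose of this note is to give an elementary proof of it.

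The derivative in question is a skew information in the sense of Wigner and Yanase~\cite{WY}. For the related pseudometric of De Palma and Trevisan~\cite{DPT}, the squared self-distance is exactly a skew information. In finite dimension, T\'oth and Pitrik showed that this is a lower bound for the analogue of the self-distance considered here~\cite{TP26}, and they obtained upper bounds from separable couplings~\cite{TP23}.

\subsection{The pseudometrics}

We follow the normalizations of~\cite{Laf}. Let $h=2\pi\hbar$, $\h=L^2(\R^d)$ and $\opp=-i\hbar\nabla$, and write $z=(y,\xi)$ for a point of $\R^{2d}$. We denote by $\cP(\h)$ the set of operators $\op\geq0$ such that $h^d\Tr\op=1$, and by $\cP_2(\h)$ the subset on which $\Tr(\sqrt{\op}\,(|x|^2+|\opp|^2)\sqrt{\op})$ is finite.

A coupling of a probability density $f$ on $\R^{2d}$ and $\op\in\cP(\h)$ is a measurable family of operators $\opgam(z)\geq0$ with $h^d\Tr\opgam(z)=f(z)$ and $\int\opgam(z)\dd z=\op$. A coupling of $\op$ and $\op_2\in\cP(\h)$ is an operator $\opGam\geq0$ on $\h\otimes\h$ with partial traces $h^d\Tr_2\opGam=\op$ and $h^d\Tr_1\opGam=\op_2$. Minimizing over couplings, one sets
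\begin{align*}
\Wh(f,\op)^2&:=\inf_{\opgam}\,h^d\intdd\Tr\big(\opgam(z)^{1/2}\,\opc(z)\,\opgam(z)^{1/2}\big)\dd z,
\\
\Wh(\op,\op_2)^2&:=\inf_{\opGam}\,h^{2d}\Tr\big(\opGam^{1/2}\,\opc\,\opGam^{1/2}\big).
\end{align*}
The costs $\opc(z)=|x-y|^2+|\opp-\xi|^2$ and $\opc=|x-x_2|^2+|\opp-\opp_2|^2$ are the self-adjoint operators with quadratic forms
\begin{align*}
q_z(u)&=\nrm{(x-y)u}^2+\nrm{(\opp-\xi)u}^2, && u\in\h,
\\
q(U)&=\nrm{(x-x_2)U}^2+\nrm{(\opp-\opp_2)U}^2, && U\in\h\otimes\h,
\end{align*}
which are infinite outside of their form domains. The traces take their values in $[0,\infty]$, and $\Tr(\opGam^{1/2}\opc\,\opGam^{1/2})=\sup_n\Tr(\opGam\min(\opc,n))$. Hence, by monotone convergence, a trace class operator of the form
\begin{equation}\label{eq:linear}
\opGam=\intdd\proj{U_z}\dd z
\quad\text{satisfies}\quad
\Tr\big(\opGam^{1/2}\,\opc\,\opGam^{1/2}\big)=\intdd q(U_z)\dd z.
\end{equation}

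The Wigner transform of a Hilbert--Schmidt operator $\opmu$ with kernel $\opmu(x,x')$, and the coherent state centered at $z$, are
\begin{equation*}
f_{\opmu}(x,\xi)=\intd e^{-iw\cdot\xi/\hbar}\,\opmu(x+\tfrac w2,x-\tfrac w2)\dd w,
\qquad
\psi_z(x)=\sqrt{G(x-y)}\;e^{i\xi\cdot(x-y/2)/\hbar}.
\end{equation*}
Here $G(x)=(\pi\hbar)^{-d/2}e^{-|x|^2/\hbar}$ is a probability density with mean $0$ and second moment $d\hbar/2$. The Husimi transform of $\op$ is $\tilde f_{\op}(z)=\langle\psi_z,\op\,\psi_z\rangle$, or equivalently the convolution of $f_{\op}$ with $G\otimes G$. Finally, the unitary Fourier transform $\cF\varphi(\eta)=h^{-d/2}\int e^{-ix\cdot\eta/\hbar}\varphi(x)\dd x$ acts as a quarter turn of the phase space: inserting the definitions gives the standard identities
\begin{equation}\label{eq:Fourier}
\cF\opp\,\cF^*=x,\qquad
\cF\psi_{(y,\xi)}=\psi_{(\xi,-y)},\qquad
f_{\cF\opmu\cF^*}(\xi,-y)=f_{\opmu}(y,\xi).
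\end{equation}

\subsection{The self-distance bound}

We prove the theorem in the following form.

\begin{thm}\label{thm:main}
Let $\op\in\cP(\h)$ and $D_{\op}:=\nrm{\nabla f_{\sqrt{\op}}}_{L^2(\R^{2d})}\in[0,\infty]$. Then
\begin{align}
\Wh(\tilde f_{\op},\op)^2&\leq d\,\hbar+\hbar^2D_{\op}^2,\label{eq:first}
\\
\Wh(\op,\op)^2&\leq 2\,d\,\hbar+2\,\hbar^2D_{\op}^2.\label{eq:second}
\end{align}
\end{thm}

\begin{remark}
Theorem~1.1 of~\cite{Laf} is this statement for $\op\in\cP_2(\h)$, with $4$ in place of both factors $2$ on the right-hand side of~\eqref{eq:second}. Since $\Wh(\op,\op)^2\geq2d\hbar$ by~\cite[Theorem~2.3]{GMP}, Inequality~\eqref{eq:second} gives
\begin{equation*}
\Wh(\op,\op)^2=2\,d\,\hbar+O(\hbar^2)
\end{equation*}
whenever $D_{\op}$ is bounded uniformly in $\hbar$. As pointed out in~\cite{Laf}, the bound with the factor $4$ only yields a remainder $O(\hbar)$.
\end{remark}

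Let us compare the two proofs. For Inequality~\eqref{eq:first} we use Lafleche's coupling. Its cost is computed in~\cite{Laf} by commuting $\opc(z)$ with $\sqrt{\op}$. This requires a lemma on convolutions of operators, the cyclicity of the trace in the presence of unbounded operators, and an approximation argument to remove auxiliary regularity assumptions. We compute the cost by integrating in $\xi$ first. The Plancherel identity then leaves a Gaussian integral against the probability density $h^d|\sqrt{\op}(x,x')|^2$, and as all the integrands are nonnegative, no regularity is needed. Regarding $\sqrt{\op}$ as a two-particle wave function is also the point of view of~\cite{DPT}.

The second inequality is deduced in~\cite{Laf} from a triangle inequality of Golse and Paul~\cite[Theorem~A]{GP22}. We replace it by the expansion of one square. The coupling we use is a special case of the gluing in~\cite[Proof of Theorem~4.2(b)]{GPpre}. The fact that two copies of a pure state cost twice its variance is well known, and is used in the same way in~\cite{TP23}.

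\section{Proof of the self-distance bounds}

\subsection{Classical case}

Two elementary facts about random vectors serve as a guide. First, if $Y=X'+N$, where $N$ has density $G$ and is independent of $(X,X')$, then
\begin{equation*}
\E|X-Y|^2=\E|X-X'|^2+\tfrac{d\hbar}{2}.
\end{equation*}
Second, if $Z_1$ and $Z_2$ are independent and identically distributed conditionally on $Z$, then
\begin{equation*}
\E|Z_1-Z_2|^2=2\,\E|Z_1-Z|^2-2\,\E\big|\E(Z_1\mid Z)-Z\big|^2\leq2\,\E|Z_1-Z|^2.
\end{equation*}
These two computations reappear below as Equations~\eqref{eq:position} and~\eqref{eq:square}.

\subsection{Quantum case}

Both inequalities come from one decomposition of $\op$ into operators of rank one.

\begin{prop}\label{prop:main}
Let $\op\in\cP(\h)$ and $u_z:=\sqrt{\op}\,\psi_z$. Then $\nrm{u_z}^2=\tilde f_{\op}(z)$ and
\begin{equation}\label{eq:main}
\frac1{h^d}\intdd\proj{u_z}\dd z=\op,
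\qquad
\intdd q_z(u_z)\dd z=d\,\hbar+\hbar^2D_{\op}^2.
\end{equation}
\end{prop}

\begin{proof}
The formula for $\nrm{u_z}^2$ is the definition of $\tilde f_{\op}$. For $\varphi\in\h$ and $y\in\R^d$, the Plancherel identity reads
\begin{equation}\label{eq:Plancherel}
\intd\Big|\intd\varphi(x')\,\psi_{(y,\xi)}(x')\dd x'\Big|^2\dd\xi=h^d\intd|\varphi(x')|^2\,G(x'-y)\dd x'.
\end{equation}
Integrating in $y$ gives the usual formula $h^{-d}\int\proj{\psi_z}\dd z=\mathrm{Id}$ in the weak sense. Multiplying it by $\sqrt{\op}$ on both sides gives the first identity in~\eqref{eq:main}.

Let $\mu$ be the kernel of $\sqrt{\op}$, so that $h^d\iint|\mu|^2=1$ and $u_z(x)=\int\mu(x,x')\,\psi_z(x')\dd x'$. Apply~\eqref{eq:Plancherel} to $\varphi=\mu(x,\cdot)$, multiply by $|x-y|^2$ and integrate in $x$ and $y$. By Tonelli's theorem,
\begin{equation}\label{eq:position}
\begin{aligned}
\intdd\nrm{(x-y)u_z}^2\dd z
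&=h^d\iiint_{\R^{3d}}|x-y|^2\,G(x'-y)\,|\mu(x,x')|^2\dd y\dd x\dd x'
\\
&=h^d\iint_{\R^{2d}}\Big(\frac{d\hbar}{2}+|x-x'|^2\Big)\,|\mu(x,x')|^2\dd x\dd x'
\\
&=\frac{d\hbar}{2}+\hbar^2\,\nrm{\nabla_\xi f_{\sqrt{\op}}}_{L^2}^2.
\end{aligned}
\end{equation}
The last line is again the Plancherel identity, since $f_{\sqrt{\op}}(x,\cdot)$ is the image under $h^{d/2}\cF$ of $w\mapsto\mu(x+\frac w2,x-\frac w2)$. All these equalities hold in $[0,\infty]$.

Now let $\op'=\cF\op\,\cF^*$. By~\eqref{eq:Fourier}, we have $\nrm{(\opp-\xi)u_z}=\nrm{(x-\xi)\sqrt{\op'}\,\psi_{(\xi,-y)}}$ and $\nrm{\nabla_\xi f_{\sqrt{\op'}}}_{L^2}=\nrm{\nabla_xf_{\sqrt{\op}}}_{L^2}$. Therefore Equation~\eqref{eq:position} for $\op'$ says that
\begin{equation*}
\intdd\nrm{(\opp-\xi)u_z}^2\dd z=\frac{d\hbar}{2}+\hbar^2\,\nrm{\nabla_xf_{\sqrt{\op}}}_{L^2}^2.
\end{equation*}
Adding this to~\eqref{eq:position} gives the second identity in~\eqref{eq:main}.
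\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $D_{\op}<\infty$. By Proposition~\ref{prop:main}, the family $\opgam(z)=h^{-d}\proj{u_z}$ is a coupling of $\tilde f_{\op}$ and $\op$, and its cost is $\int q_z(u_z)\dd z=d\hbar+\hbar^2D_{\op}^2$. This proves~\eqref{eq:first}.

Next, let $v_z=u_z/\nrm{u_z}$, with $v_z=0$ when $u_z=0$, and define
\begin{equation}\label{eq:Gamma}
\opGam=\frac1{h^{2d}}\intdd\proj{u_z\otimes v_z}\dd z.
\end{equation}
The integral converges in trace norm because $\int\nrm{u_z}^2\dd z=h^d\Tr\op=1$. Both partial traces of $h^d\,\opGam$ are equal to $h^{-d}\int\proj{u_z}\dd z=\op$, so $\opGam$ couples $\op$ with itself.

For almost every $z$, the quantity $q_z(u_z)$ is finite. Fix such a $z$ with $u_z\neq0$, and let $A$ be one of the $2d$ self-adjoint operators $x_j-y_j$ and $\opp_j-\xi_j$. Then $A\otimes1-1\otimes A$ is the corresponding component of $(x-x_2,\opp-\opp_2)$, and
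\begin{equation}\label{eq:square}
\nrm{Au_z\otimes v_z-u_z\otimes Av_z}^2
=\nrm{Au_z}^2+\nrm{u_z}^2\nrm{Av_z}^2-2\,\langle u_z,Au_z\rangle\langle v_z,Av_z\rangle.
\end{equation}
The right-hand side equals $2\nrm{Au_z}^2-2\nrm{u_z}^2\langle v_z,Av_z\rangle^2$, which is at most $2\nrm{Au_z}^2$. Summing over $A$ gives $q(u_z\otimes v_z)\leq2\,q_z(u_z)$, and this also holds when $u_z=0$. By~\eqref{eq:linear} and~\eqref{eq:main}, we conclude that
\begin{equation*}
\Wh(\op,\op)^2\leq\intdd q(u_z\otimes v_z)\dd z\leq2\intdd q_z(u_z)\dd z=2\,d\,\hbar+2\,\hbar^2D_{\op}^2.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The remaining self-distance bound of~\cite{Laf}, its Theorem~1.2, follows by taking instead $v_z=\psi_z$ in~\eqref{eq:Gamma}, which is the coupling used there. The second marginal is then the Toeplitz operator $\op_2=h^{-d}\int\tilde f_{\op}(z)\proj{\psi_z}\dd z$. Since $\langle\psi_z,A\psi_z\rangle=0$ and $q_z(\psi_z)=d\hbar$, Equation~\eqref{eq:square} gives $q(u_z\otimes\psi_z)=q_z(u_z)+d\hbar\,\nrm{u_z}^2$, and so
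\begin{equation*}
\Wh(\op,\op_2)^2\leq2\,d\,\hbar+\hbar^2D_{\op}^2.
\end{equation*}
\end{remark}

\end{document}
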